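\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\HW}{\mathsf{HW}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}

\title[Singular and highest weight Macdonald polynomials]{Classification of singular
and highest weight Macdonald polynomials, and the clustering conjectures of Bernevig
and Haldane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colmenarejo, Dunkl and Luque obtained highest weight symmetric Macdonald polynomials by
projecting vector-valued polynomials along modules of singular polynomials. We show that
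this construction is a bijection when neither parameter is a root of unity. More
generally, we determine all singular polynomials and all highest weight eigenfunctions
of the Macdonald operator unless both parameters are roots of unity. We then factorize
the quasistaircase polynomials at a family of points with several clusters. This proves
the third clustering conjecture of Bernevig and Haldane. For the quasistaircase Jack
polynomials we also identify the remaining factor in their first conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial is \emph{singular} when every Dunkl operator annihilates it, and a symmetric
polynomial is \emph{highest weight} when the sum of the Dunkl operators does. Colmenarejo,
Dunkl and Luque \cite{CDL2} found a passage from the first notion to the second. A module
of singular polynomials defines a projection from vector-valued to scalar polynomials, and
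the symmetric vector-valued polynomial of least degree projects to a highest weight
Macdonald polynomial indexed by a quasistaircase. The singular modules they need were
constructed by Colmenarejo and Dunkl \cite{CD}, who suspected that no other nonsymmetric
Macdonald polynomial is singular. On the symmetric side, Jolicoeur and Luque \cite{JL}
found the quasistaircase polynomials and left the classification open.

We prove that the construction is exhaustive on both sides (Theorem \ref{main}). If neither
$q$ nor $t$ is a root of unity, the modules of \cite{CD} and the constants contain all
singular polynomials, the quasistaircase polynomials and the constants span all highest
weight eigenfunctions, and the projection matches the two lists. We do not assume that the
polynomials in question are specializations of generic Macdonald polynomials. We also find
both spaces when exactly one parameter is a root of unity. The method is an induction on the
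number of variables, in which one variable is sent to infinity.

The factorization of \cite{CDL1,CDL2} allows one long cluster of variables together with
short ones. We extend it to any number of long clusters (Theorem \ref{facM}). Its Jack limit
contains the third conjecture of Bernevig and Haldane \cite{BH}, which is left open in
\cite{CDL2}. Theorem \ref{first} gives the exact order of vanishing in their first
conjecture, and a formula for the remaining factor.

Section \ref{s2} fixes the representation theory, and Section \ref{s3} collects what we use
about Jack and Macdonald polynomials. Section \ref{s4} reviews earlier work on
quasistaircases and proves the classification. Section \ref{s5} treats the factorizations,
and Section \ref{s6} records what remains open.

\section{Representation theory}\label{s2}

\subsection{Combinatorial objects}
Partitions that index polynomials in $N$ variables have $N$ entries, zeros included. The
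cell $(i,j)$ has content $j-i$. A \emph{step} of $\lambda$ is a maximal set of rows of equal
length, possibly zero. Steps are numbered $0,1,2,\dots$ by increasing length, so the highest
step contains row $1$. A \emph{corner} is the last row $i$ of a step of nonzero length, and
$\lambda-\varepsilon_i$ denotes the result of shortening that row by one. For a composition
$\alpha$ we put
$r(\alpha,i)=\#\{j:\alpha_j>\alpha_i\}+\#\{j\le i:\alpha_j=\alpha_i\}$.

\subsection{The Hecke algebra and its polynomial representation}
Let $q,t\in\C^*$. We follow the conventions of \cite{CDL2}, so operators act on the right.
On $\mathcal P=\C[x_1,\dots,x_N]$ put
\begin{equation}\label{Ti}
pT_i=\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}\,p+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,ps_i,\qquad
p\,\omega=p(qx_N,x_1,\dots,x_{N-1}),
\end{equation}
where $s_i$ exchanges $x_i$ and $x_{i+1}$. The $T_i$ generate an action of the Hecke algebra
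$\mathcal H_N(t)$. The Jucys--Murphy, Cherednik and Dunkl operators are given by
\[
\phi_N=1,\qquad \xi_N=t^{N-1}T_{N-1}^{-1}\cdots T_1^{-1}\omega,\qquad
\mathcal D_N=(1-\xi_N)x_N^{-1},
\]
and by the recursion $X_i=t^{-1}T_iX_{i+1}T_i$ for $X=\phi,\xi,\mathcal D$. In particular,
$\xi_1=\omega T_{N-1}\cdots T_1$.

If $t$ is not a root of unity, $\mathcal H_N(t)$ is semisimple. Its irreducible module
$V_\tau$, for $\tau\vdash N$, has a basis of reverse standard tableaux $\mathbb S$, on which
$\phi_i$ acts by $t^{c}$, where $c$ is the content of the cell containing $i$. Under
$T_2,\dots,T_{N-1}$, the module $V_\tau$ is the sum of the $V_{\tau'}$ with $\tau'$ obtained
by removing one cell. These summands are the eigenspaces of $\phi_1$.

\subsection{Singularity}
Let $\Sing_N$ be the joint kernel of the $\mathcal D_i$. It is a graded
$\mathcal H_N(t)$-module, and $p\in\Sing_N$ if and only if $p\xi_i=p\phi_i$ for all $i$
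\cite{CD,CDL2}. Given $a$, let $[p]_j$ be the coefficient of $x_j^a$ in $p$, as a polynomial
in the other variables taken in order. Primes denote operators in $N-1$ variables.

\begin{lem}\label{top}
Let $V\neq0$ be a finite-dimensional submodule of $\Sing_N$, and let $a$ be the largest
exponent of a variable in $V$. Then $[V]_1$ is a nonzero submodule of $\Sing_{N-1}$, and for
$p\in V$,
\[
[p\phi_1]_1=q^at^{N-1}[p]_1,\qquad [pT_i]_1=[p]_1T'_{i-1}\quad(i\ge2).
\]
\end{lem}

\begin{proof}
The polynomials of degree at most $a$ in each variable form a space stable under the $T_j$
and $\omega$. On that space, letting $x_j\to\infty$ in \eqref{Ti} gives
$[pT_j]_j=t[p]_{j+1}$. Hence $[V]_1\ne0$. Moreover, $[p\omega]_N=q^a[p]_1$ and
$[p\omega]_1=[p]_2\,\omega'$. The formula for $T_i$ with $i\geq 2$ is clear, and it gives
$[p\phi_i]_1=[p]_1\phi'_{i-1}$.

Next, $[p\xi_1]_1=t^{N-1}[p\omega]_N=q^at^{N-1}[p]_1$. Since $[t\,pT_1^{-1}]_2=[p]_1$, the
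definition of $\xi_N$ gives $[p\xi_N]_1=[p]_1\xi'_{N-1}$. By the recursion,
$[p\xi_i]_1=[p]_1\xi'_{i-1}$ for all $i\ge2$. Now use $p\xi_i=p\phi_i$.
\end{proof}

\subsection{Specializations}
\begin{defi}
Let $m,n\ge1$. The point $(q,t)$ has \emph{type} $(m,n)$ if
$\{(a,b)\in\Z^2:q^at^b=1\}=\Z(m,n)$.
\end{defi}
We do not require $m$ and $n$ to be coprime. If neither parameter is a root of unity, the
lattice of relations has rank at most one. So a relation $q^at^b=1$ with $a,b\ge0$, not both
zero, implies that the point has a type.

Consider a point of type $(m,n)$. A binomial $1-q^at^b$ that vanishes there, with
$(a,b)\neq(0,0)$, equals $1-q^mt^n$ times a unit of the local ring. For a monomial times a
quotient of products of binomials, let $\ord$ be the number of vanishing factors in the
numerator minus the number in the denominator. Such a function is regular and zero at the
point exactly when $\ord>0$. We write $\doteq$ for equality up to a factor $\pm q^it^j$.

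\section{Jack and Macdonald polynomials}\label{s3}

\subsection{Macdonald polynomials}
The $\xi_i$ are triangular on monomials. For generic parameters their joint eigenfunctions
$M_\alpha$ have spectral vectors $\zeta_\alpha(i)=q^{\alpha_i}t^{N-r(\alpha,i)}$. They are
obtained from $M_0=1$ by the following rules \cite{BF,DL}:
\begin{equation}\label{YB}
M_{(\alpha_2,\dots,\alpha_N,\alpha_1+1)}=x_N\,(M_\alpha\omega),\qquad
M_{\alpha s_i}=M_\alpha\Big(T_i+\frac{1-t}{1-\varrho}\Big)\quad\text{if }
\alpha_i<\alpha_{i+1},
\end{equation}
where $\varrho=\zeta_\alpha(i+1)/\zeta_\alpha(i)$. Their leading coefficients are monomials
in $q$ and $t$.

Let $\Lambda_N$ be the ring of symmetric polynomials and $P_\lambda$ the monic Macdonald
polynomial. The \emph{weights} of $\lambda$ are $\zeta_i(\lambda)=q^{\lambda_i}t^{N-i}$, and
their multiset is its \emph{spectrum}. Let $\Theta_I$ replace $x_i$ by $qx_i$ for $i\in I$,
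and put
\[
A_I=t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j},\qquad
fD(X)=\sum_IX^{|I|}A_I\,(f\Theta_I).
\]
Then $P_\lambda D(X)=\prod_i(1+X\zeta_i(\lambda))P_\lambda$. The algebra generated by the
coefficients of $D(X)$ contains operators $E_r$ with eigenvalues
$\sum_i\zeta_i(\lambda)^r$. They are triangular for the dominance order. We use the following
facts; the first three are in \cite[Ch.~VI]{Mac}.

\begin{enumerate}
\item[(P1)] The coefficient of $x_1^{\lambda_1}$ in $P_\lambda$ is
$P_{(\lambda_2,\dots,\lambda_N)}$, and that of $x_N^{\lambda_N}$ is
$P_{(\lambda_1,\dots,\lambda_{N-1})}$. Adding $1$ to every part multiplies $P_\lambda$ by
$x_1\cdots x_N$.
\item[(P2)] With $c_\lambda=\prod_{\text{cells}}(1-q^{\rm arm}t^{{\rm leg}+1})$, we have
$P_\lambda(1,t,\dots,t^{N-1})\doteq c_\lambda^{-1}\prod_{(i,j)\in\lambda}
(1-q^{j-1}t^{N-i+1})$.
\item[(P3)] $\displaystyle\sum_r\frac{(t;q)_r}{(q;q)_r}P_{(r)}X^r=
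\prod_i\frac{(tx_iX;q)_\infty}{(x_iX;q)_\infty}$.
\item[(P4)] The coefficients of $c_\lambda P_\lambda$ are polynomials in $q$ and $t$
\cite{Kn}.
\end{enumerate}

We call the spectrum of $\lambda$ \emph{simple} at a point if no other partition of the same
size has the same spectrum there. When $q$ is not a root of unity, the product of the weights
determines the size. In particular, only the zero partition has the spectrum of $0^N$.

\begin{lem}\label{simple}
If the spectrum of $\lambda$ is simple at a point, then $P_\lambda$ and the projection onto
$P_\lambda$ are regular there, and $P_\lambda$ spans its joint generalized eigenspace. The
same holds for $M_\alpha$ if no other composition has its spectral vector.
\end{lem}

\begin{proof}
For each $\theta\ne\lambda$ of the same size, choose an $E_r$ whose eigenvalues $e_\theta$
and $e_\lambda$ differ at the point. The projection is the product of the operators
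$(E_r-e_\theta)/(e_\lambda-e_\theta)$, and it sends the monomial function $m_\lambda$ to
$P_\lambda$. The dimension follows from triangularity. For $M_\alpha$ use the $\xi_i$.
\end{proof}

\subsection{Highest weight}
On $\Lambda_N$ the operators $E=\sum_i\xi_i$ and $L=\sum_i\mathcal D_i$ take the form
\begin{equation}\label{EL}
fE=fE_1=\sum_iA_i\,(f\Theta_i),\qquad fL=\sum_iA_i\,\frac{f-f\Theta_i}{x_i}.
\end{equation}
Indeed, $f\xi_i=f\xi_NT_{N-1}\cdots T_i$ and
$f\mathcal D_i=f\mathcal D_NT_{N-1}\cdots T_i$ for symmetric $f$, and the operator
$\sum_iT_{N-1}\cdots T_i$ sends a polynomial $g$ symmetric in $x_1,\dots,x_{N-1}$ to
$\sum_iA_i\,g(x_1,\dots,\widehat{x_i},\dots,x_N,x_i)$.

\begin{defi}
$\HW_N$ is the largest $E$-stable subspace of $\Lambda_N$ annihilated by $L$.
\end{defi}
This space is graded and contains every highest weight eigenvector of $E$.

Lassalle's formula \cite{La}, in the form given in \cite{JL}, reads
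$P_\lambda L=\sum_i\gamma_iP_{\lambda-\varepsilon_i}$, summed over the corners. Here, with
$z=\zeta_i(\lambda)$ and $\zeta_l=\zeta_l(\lambda)$,
\begin{equation}\label{gamma}
\begin{split}
\gamma_i&=(1-z)\prod_{l>i}\frac{(1-z/t\zeta_l)(1-tz/q\zeta_l)}{(1-z/\zeta_l)(1-z/q\zeta_l)}\\
&=(1-z)\prod_{j}\frac{(1-z/t^{\sigma_j}b_j)(1-tz/qb_j)}{(1-z/b_j)(1-z/qt^{\sigma_j-1}b_j)}.
\end{split}
\end{equation}
The second product telescopes the first. It runs over the steps lower than that of $i$, where
step $j$ has $\sigma_j$ rows and its last row has weight $b_j$.

For $q\ne1$ define $L_0=L$ and $(1-q^{-1})L_{j+1}=EL_j-L_jE$. Then
\begin{equation}\label{Lj}
P_\lambda L_j=\sum_i\gamma_i\,\zeta_i(\lambda)^jP_{\lambda-\varepsilon_i},\qquad
E_rL_j-L_jE_r=(1-q^{-r})L_{j+r}.
\end{equation}
The second identity holds generically by the first, and so it holds at every point with
$q\neq1$. Consequently $\HW_N=\bigcap_j\ker L_j$, and this space is stable under all $E_r$.

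\subsection{Jack polynomials}
The monic Jack polynomial $J_\lambda$ with parameter $\kappa=1/\alpha$ is the limit of
$P_\lambda$ for $q=\exp\delta$, $t=\exp\kappa\delta$ and $\delta\to0$. In this limit
$L/(1-q)$ becomes $\sum_i\partial/\partial x_i$, so highest weight means translation
invariant.

Let $m\geq1$ and $n\ge2$ be coprime, and put $\kappa_0=-m/n$. For real $\delta\neq0$ the point
$(\exp\delta,\exp\kappa_0\delta)$ has type $(m,n)$.

\begin{lem}\label{limit}
Suppose that $\theta_i-\theta_{i+n-1}\ge m+1$ whenever $\theta_{i+n-1}>0$. Then, in any
number of variables, $P_\theta$ is holomorphic in $(\delta,\kappa)$ near $(0,\kappa_0)$. Thus
$J_\theta$ is regular at $\kappa_0$, and it is the limit of $P_\theta$ along points of type
$(m,n)$.
\end{lem}

\begin{proof}
A cell with leg $sn-1\geq s(n-1)$, where $s\geq1$, has arm at least $s(m+1)>sm$. Hence
$c_\theta$ is $\delta^{|\theta|}$ times a unit near $(0,\kappa_0)$. By (P4) the coefficients
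of $c_\theta P_\theta$ are entire. They are divisible by $\delta^{|\theta|}$ because the limit
exists for generic $\kappa$.
\end{proof}

\section{The quasistaircase partition}\label{s4}

\subsection{Earlier work}
Bernevig and Haldane \cite{BH} proposed highest weight Jack polynomials as wave functions for
the fractional quantum Hall effect. Their parameters are $k=n-1$, $r=m+1$ and $s=d$ in the
notation below. They conjectured three clustering properties.
\begin{enumerate}
\item After forming $s-1$ clusters of $k+1$ equal variables and one cluster of $k$ variables
at $Z$, the polynomial vanishes to order $r$ as a free variable approaches $Z$.
\item With one cluster of $s(k+1)-1$ variables, it is a product of linear factors and a
staircase Jack polynomial.
\item With $s-1$ clusters of $2k+1$ variables at $Z_1,\dots,Z_{s-1}$, it is proportional to
$\prod_{i<j}(Z_i-Z_j)^{k(3r-2)}\prod_{i,l}(Z_i-z_l)^{2r-1}$ times a staircase Jack polynomial
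in the free variables $z_l$.
\end{enumerate}
Berkesch Zamaere, Griffeth and Sam \cite{BGS} proved the divisibility statements in (1) and
(2), for a wider class of partitions. The factorization (2) and its Macdonald analogue are
proved in \cite{CDL1}. In \cite{CDL2}, property (1) includes the nonvanishing of the remaining
factor, and (1) and (3) are listed as open. The account in \cite{CGL} also records only one of
the three as proved.

Wheel conditions are due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, and conditions with
several wheels to Kasatani \cite{Kas}. The composition series of the polynomial
representations of the double affine Hecke algebra and of the rational Cherednik algebra were
studied by Enomoto \cite{En} and by Etingof and Stoica \cite{ES}. We do not use those results.

\subsection{The quasistaircases}
Let $m\ge1$, $n\ge2$, $k=n-1$ and $d\ge1$. For $N\ge dn$ write
$\ell=N-dn+1=(K-1)k+\nu$ with $1\le\nu\le k$.

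\begin{defi}
Put $\tau(d,N)=(dn-1,k^{K-1},\nu)$. The partitions $\mu(d,N)$ and $\lambda(d,N)$ have steps
$0,1,\dots,K$, whose numbers of rows are the parts of $\tau(d,N)$ in order. Step $0$ has length
$0$. For $j\ge1$, step $j$ has length $(d+j-1)m$ in $\mu(d,N)$ and $(d+j-1)m+j$ in
$\lambda(d,N)$. For $N<dn$ we put $\lambda(d,N)=0^N$.
\end{defi}

For instance, $m=1$, $n=3$, $d=2$ and $N=10$ give $\tau=(5,2,2,1)$, $\mu=(4,3,3,2,2,0^5)$ and
$\lambda=(7,5,5,3,3,0^5)$. Deleting the first part of $\lambda(d,N)$ gives $\lambda(d,N-1)$.

Put $S(M)=|\lambda(1,M)|=(m+1)\sum_{j=0}^{M-1}\lfloor j/k\rfloor$. Then, for
$1\le i\le\ell$,
\begin{equation}\label{deg}
\begin{gathered}
\lambda(d,N)_i=dm+1+(m+1)\Big\lfloor\frac{\ell-i}k\Big\rfloor,\\
|\lambda(d,N)|=\ell(dm+1)+S(\ell),\qquad S(M+k)=S(M)+(m+1)M.
\end{gathered}
\end{equation}
If $(d+1)n\le N$, then $S(\ell)\ge S(\ell-n)+(m+1)(\ell-n)$, and so
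$|\lambda(d,N)|-|\lambda(d+1,N)|\ge n(dm+1)+\ell-n>0$. Thus the sizes decrease strictly with
$d$.

\subsection{The symmetric group case}
Dunkl \cite{D} classified the singular polynomials for the symmetric group. They occur for
$\kappa=-m/n$, with $m,n$ coprime and $2\leq n\leq N$, and form one module of each isotype
$\tau(d,N)$. The symmetric counterpart is the following.

\begin{thm}\label{JackHW}
Let $\kappa\in\C$. The translation invariant symmetric eigenfunctions of the Laplace--Beltrami
operator span the constants, unless $\kappa=-m/n$ with $m\geq 1$, $2\le n\le N$ and
$\gcd(m,n)=1$. In that case their span has the basis $1$ and $J_{\lambda(d,N)}$, for
$1\le d\le N/n$.
\end{thm}

The part of this list with $\nu=k$ was read off from Lassalle's formula in \cite{BH}, and the
rest was added in \cite{JL}. We prove the theorem in Section \ref{jackproof}, after the Hecke
algebra case.

\subsection{The Hecke algebra case}
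The specializations used in \cite{CD,CDL2} are exactly the points of type $(m,n)$ with
$n\ge2$. The results that we complete are these.

\begin{thm}[{\cite[Theorem 1.1]{CD}, \cite{CDL2}}]\label{known}
Let $(q,t)$ have type $(m,n)$ with $n\ge2$, let $dn\le N$, and put $\tau=\tau(d,N)$. Then
$\Sing_N$ contains a module $U_d\cong V_\tau$. Its tableau basis $g_{\mathbb S}$ consists of
nonsymmetric Macdonald polynomials indexed by rearrangements of $\mu(d,N)$. The projection
$\rho:f\otimes\mathbb S\mapsto fg_{\mathbb S}$ sends the symmetric element
$F_\tau\in\mathcal P\otimes V_\tau$ of least degree to a nonzero multiple of
$P_{\lambda(d,N)}$.
\end{thm}

\begin{thm}\label{main}
Suppose that neither $q$ nor $t$ is a root of unity. If $(q,t)$ has type $(m,n)$ with
$2\le n\le N$, then
\[
\Sing_N=\C\oplus\bigoplus_{d=1}^{\lfloor N/n\rfloor}U_d,\qquad
\HW_N=\C\oplus\bigoplus_{d=1}^{\lfloor N/n\rfloor}\C\,P_{\lambda(d,N)}.
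\]
Otherwise $\Sing_N=\HW_N=\C$. Hence $U\mapsto\C\,F_\tau\rho$ is a bijection from the
irreducible modules of singular polynomials to the lines of homogeneous highest weight
eigenfunctions.
\end{thm}

The theorem follows from Theorem \ref{known} and Propositions \ref{sing}, \ref{hw} and
\ref{wheel}. Until Section \ref{roots}, neither parameter is a root of unity.

\subsubsection{The singular polynomials}
The induction produces one false candidate, which we exclude first.

\begin{lem}\label{bad}
Let $(q,t)$ have type $(m,n)$ with $n\ge1$, let $d\ge2$, and let $N=(d+1)n-1$. Then $\Sing_N$
contains no module of isotype $(dn-1,n)$.
\end{lem}

\begin{proof}
Suppose it does. Let $g$ be the vector attached to the tableau with $1,\dots,n$ in the second
row. Then $g\xi_i=t^{c_i}g$, where $c_i=n-1-i$ for $i\le n$ and $c_i=N-i$ for $i>n$.

Let $\beta$ be a composition with this spectral vector. Then $\beta_i=mj_i$ and
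$N-r(\beta,i)=c_i+nj_i$, with integers $j_i\ge0$. Since $c_n=-1$, we have $j_n\ge1$. If
$j_{n+1}\ge1$, then $c_{n+1}=N-1-n$ forces $j_{n+1}=1$ and $r(\beta,n+1)=1$. This gives
$j_n<1$, a contradiction. So $\beta_{n+1}=0$ and $r(\beta,n+1)=n+1$, which means that
$\beta_i=0$ for all $i>n$.

For $i\le n$ we now have $dn-1\le N-r(\beta,i)\le N-1$. Hence $(d-1)n<nj_i<(d+1)n$, and
$j_i=d$. Thus $\beta=((dm)^n,0^{dn-1})$. By Lemma \ref{simple}, $M_\beta$ is regular and $g$ is
a nonzero multiple of it.

Put $\ev p=p(1,t,\dots,t^{N-1})$. By \eqref{Ti}, $\ev(pT_i)=t\ev p$. So $\ev$ vanishes on every
nontrivial irreducible module, and $\ev g=0$.

We compute $\ev M_\beta$ generically. The first rule in \eqref{YB} multiplies the value by
$\zeta_\alpha(1)$, since $\xi_1=\omega T_{N-1}\cdots T_1$. The second multiplies it by
$(1-t\varrho)/(1-\varrho)$. From $((b-1)^n,0^{dn-1})$, applying the first rule $n$ times leads
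to $(0^{dn-1},b^n)$. We then move each $b$ past the zeros, with
$\varrho=q^bt^{dn-2+i-l}$ for $1\le i\le n$ and $0\le l\le dn-2$. The product over $l$
telescopes, and
\[
\ev M_\beta\doteq\prod_{b=1}^{dm}\prod_{i=1}^n\frac{1-q^bt^{dn-1+i}}{1-q^bt^i}.
\]
One factor vanishes in the numerator, at $(b,i)=(dm,1)$, and one in the denominator, at
$(b,i)=(m,n)$. So $\ev M_\beta\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{sing}
Let $V\subset\Sing_N$ be an irreducible module, homogeneous of positive degree. Then $(q,t)$
has a type $(m,n)$ with $n\ge2$, and $V\cong V_{\tau(d,N)}$ for some $d\le N/n$. The largest
exponent in $V$ is $\mu(d,N)_1$, and $V$ is the only such module of its isotype.
\end{prop}

\begin{proof}
We use induction on $N$. For $N=1$ there is no such $V$, since $x^a\xi_1=q^ax^a$.

Let $V\cong V_\tau$ have largest exponent $a\geq 1$. By Lemma \ref{top}, the map
$p\mapsto[p]_1$ kills all eigenspaces of $\phi_1$ but one. So $[V]_1\cong V_{\tau'}$, where
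$\tau'$ is $\tau$ without a cell whose content $c$ satisfies $t^c=q^at^{N-1}$. As $c\le N-1$,
the point has a type $(m,n)$, and
\[
a=jm,\qquad c=N-1-jn\qquad\text{for some } j\ge1.
\]

Suppose that $[V]_1$ consists of constants. Then $\tau'=(N-1)$, $c=-1$, $\tau=(N-1,1)$ and
$N=jn$. Lemma \ref{bad} with $d=N$ excludes $n=1$. So $\tau=\tau(j,N)$ and $a=\mu(j,N)_1$.

Otherwise, by induction, $n\geq2$ and $\tau'=\tau(d,N-1)=(dn-1,k^{K-1},\nu)$, and
$a\ge(d+K-1)m$. Since $N-1=(d+K-1)n+\nu-K$, we get $c\le\nu-K$ and $c\equiv\nu-K\pmod n$. Cells
that can be added to the first $K$ rows have content greater than $\nu-K$. Two cases remain.
\begin{itemize}
\item The cell starts a new row, so $c=-K-1$. Then $\nu=k$ and $j=d+K$.
\item The cell is in row $K+1$, so $c=\nu-K$ and $j=d+K-1$. If $\nu=k$, then $\tau$ is a
partition only for $K=1$ and $d\ge2$, and Lemma \ref{bad} excludes this. So $\nu<k$.
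\end{itemize}
In both cases $\tau=\tau(d,N)$ and $a=\mu(d,N)_1$.

Finally, let $\iota_1,\iota_2$ be homogeneous embeddings of $V_{\tau(d,N)}$ in $\Sing_N$. Their
images have the same $a$ and the same $\tau'$. By induction they have the same module of
leading coefficients, and hence the same degree. By Schur's lemma, some nontrivial combination
$\iota$ of $\iota_1$ and $\iota_2$ satisfies $[\iota(v)]_1=0$ for all $v$. If $\iota\neq0$, its
image has largest exponent less than $a$, by Lemma \ref{top}. This contradicts what we have
just proved, so $\iota=0$.
\end{proof}

\subsubsection{The highest weight polynomials}
At a point of type $(m,n)$, write $u\to v$, and call $v$ a \emph{successor} of $u$, if
$v/u=tq^e$ for an integer $e\ge0$. The weights of a partition $\theta$ with $N$ entries form a
chain $\zeta_N(\theta)\to\dots\to\zeta_1(\theta)$. Its last element lies in the coset
$t^{N-1}q^{\Z}$. The cosets $t^pq^\Z$, for $p$ modulo $n$, are distinct.

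Let $n\ge2$. The weights of step $j$ of $\lambda(d,N)$, starting from its last row, are
$w(j,i)=q^jt^{i-j}$ for $i=0,1,\dots$. Among these weights,
\begin{equation}\label{succ}
j\ge1\ \text{ and }\ w(j,i)\to w(j',i')\quad\Longrightarrow\quad
j'>j\ \text{ or }\ (j',i')=(j,i+1).
\end{equation}
Indeed, the arrow means that $(e+j-j',\,i+1+j'-j-i')=s(m,n)$ for an integer $s$. If $j'\le j$,
the first coordinate is nonnegative and the second is at most $i+1<n$. So $s=0$.

\begin{lem}\label{spec}
Let $(q,t)$ have type $(m,n)$ with $n\ge2$, and let $\lambda=\lambda(d,N)$ with $N\ge dn$.
\begin{enumerate}
\item[(a)] If the spectrum of $\lambda$ consists of $q^bt^{N-1}$ and the spectrum of a
partition with $N-1$ entries, then $b=\lambda_1$.
\item[(b)] The spectrum of $\lambda$ is simple. So is that of the partition $(a,\lambda)$ with
$N+1$ entries, for every $a\ge\lambda_1$.
\end{enumerate}
\end{lem}

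\begin{proof}
(a) By \eqref{succ}, $w=\zeta_1(\lambda)=w(K,\nu-1)$ has no successor in the spectrum. If it
occurred in the chain of the shorter partition, it would come last and lie in $t^{N-2}q^\Z$.
But it lies in $t^{N-1}q^\Z$. Hence $w=q^bt^{N-1}$.

(b) The first claim follows from (a) by induction on $N$. For the second, let $\theta$ have the
spectrum of $(a,\lambda)$, and put $z=q^at^N$. If $z$ is last in the chain of $\theta$, then
$\theta=(a,\lambda)$ by the first claim.

Suppose it is not. The weight $w$ is not last either, because of its coset. So the chain
contains $w\to z\to w(j',i')$. This gives
$(e+K-j',\,\nu+1+j'-K-i')=s(m,n)$ with $e\geq0$, and hence $s\ge0$. The value $s=0$ would give
$(j',i')=(K,\nu+1)$, which is not in the diagram. So $s=1$, $\nu=k$ and $(j',i')=(K,0)$. By
\eqref{succ}, the chain ends with a weight of step $K$. These weights lie in $t^pq^\Z$ with
$N-k\le p\le N-1$, and none lies in $t^Nq^\Z$. This is a contradiction.
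\end{proof}

\begin{prop}\label{hw}
If $(q,t)$ has type $(m,n)$ with $2\le n\le N$, then $\HW_N$ is contained in the span of $1$
and the $P_{\lambda(d,N)}$. Otherwise $\HW_N=\C$.
\end{prop}

\begin{proof}
We use induction on $N$. The case $N=1$ is clear, since $x^aL=(1-q^a)x^{a-1}$.

Let $f\in\HW_N$ be a joint eigenvector of the $E_r$, homogeneous of positive degree. Let
$\lambda=(a,\lambda')$ be its lexicographically leading exponent, with coefficient $1$. By
triangularity, $f$ has the eigenvalues of $P_\lambda$. It suffices to show that the point has a
type with $n\ge2$ and that $\lambda=\lambda(d,N)$ for some $d$. Lemmas \ref{simple} and
\ref{spec} then show that the generalized eigenspace of $f$ is $\C P_\lambda$.

As $x_1\to\infty$, we have $A_1\to t^{N-1}$ and $A_i\to A_i'$ for $i\ge2$. By \eqref{EL}, the
coefficient of $x_1^a$ in $f$ is therefore an eigenvector of $E'$ annihilated by $L'$. By
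induction, $\lambda'$ is zero or is some $\lambda(d,N-1)\neq0$.

\smallskip\noindent\emph{Step 1: $\lambda'=0$.}
Write $f=x_1^a+c\,x_1^{a-1}p+\cdots$, where $p=x_2+\dots+x_N$. We use the expansions
\[
A_1=t^{N-1}+t^{N-2}(t-1)\frac p{x_1}+\cdots,\qquad
A_i=A_i'\Big(1+(1-t)\frac{x_i}{x_1}+\cdots\Big),
\]
and the identities $\sum_{i\ge2}A_i'=(1-t^{N-1})/(1-t)$ and $\sum_{i\ge2}x_iA_i'=t^{N-2}p$. The
coefficients of $x_1^{a-1}$ in the eigenvalue equation and in $fL=0$ give
\[
c(1-q)(1-q^{a-1}t)=(1-t)(1-q^a),\qquad c(1-q)\frac{1-t^{N-1}}{1-t}=-t^{N-1}(1-q^a).
\]
Eliminating $c$ yields $q^{a-1}t^N=1$. So the point has a type $(m,n)$, with $N=dn$ and
$a=dm+1$. If $n\ge2$, then $\lambda=\lambda(d,N)$ and we are done.

If $n=1$, the weight $\zeta_1(\lambda)=q/t$ has no successor among $1,t,\dots,t^{N-2}$. It is
then last in every chain, and the spectrum of $\lambda$ is simple. We keep this case for Steps
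2 and 3.

\smallskip\noindent\emph{Step 2: the highest corner.}
Now either we are in the case just kept, or $n\geq2$ and $\lambda'=\lambda(d,N-1)\ne0$. The
spectrum of $\lambda$ is simple, so $f=P_\lambda$. When $n\geq2$ we have
$\lambda_i-\lambda_{i+k}\ge m+1$ for every nonzero row $i\ge2$. Since $sn\ge1+sk$, it follows
that
\begin{equation}\label{gap}
l-i\ge sn,\quad s\ge1,\quad\lambda_{l-1}>0\quad\Longrightarrow\quad\lambda_i-\lambda_l>sm.
\end{equation}

Let $i$ be the corner of the highest step, let $J$ be the number of that step, and put
$z=\zeta_i(\lambda)$. At the point, $z$ differs from the weights of the other corners, by
\eqref{gap}; for $n=1$ there are no other corners. All $P_\lambda L_j$ vanish at the point.
Taking a suitable linear combination in \eqref{Lj}, we find that
\begin{equation}\label{iso}
\gamma_iP_{\lambda-\varepsilon_i}\ \text{ is regular and vanishes at the point.}
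\end{equation}

Consider the second form of \eqref{gamma}. The factor $1-z/t^{\sigma_j}b_j$ equals
$1-q^{\lambda_i-\lambda_l}t^{l-i-1}$, where $l$ is the first row of step $j$. It does not
vanish, by \eqref{gap}; for $n=1$ we have $l=i+1$. At the point, $b_j=(q/t)^j$ for $j<J$. So
$1-z$ vanishes together with $1-z/b_0$, and $1-tz/qb_j$ together with $1-z/b_{j+1}$ for
$j<J-1$. Hence
\begin{equation}\label{ord}
\ord\gamma_i\le1,\quad\text{with equality only if } z=(q/t)^J.
\end{equation}
The leading coefficient in \eqref{iso} is $\gamma_i$, so equality holds.

Let $n\geq2$, and let $K,\nu$ be the parameters of $\lambda'$. If $a>\lambda_2$, then $J=K+1$,
and $z=(q/t)b_K$ reads $q^{a-\lambda_2-1}t^{\nu+1}=1$. Thus $\nu=k$ and $a=\lambda_2+m+1$, that
is, $\lambda=\lambda(d,N)$. If $a=\lambda_2$ and $\nu<k$, then again $\lambda=\lambda(d,N)$.

\smallskip\noindent\emph{Step 3: the remaining cases.}
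It remains to exclude the case $a=\lambda_2$, $\nu=k$, and the case $n=1$. In both, the highest
step has $n$ rows. The next step has $hn-1$ rows and is shorter by $hm+1$, where $h=1$ or
$h=d$. If $n=1$, then $h=N\ge2$.

By (P1), extracting the coefficients that belong to the other steps turns
$P_{\lambda-\varepsilon_n}$ into a monomial times $P_\theta$, where
\[
\theta=\big((hm+1)^{n-1},\,hm,\,0^{hn-1}\big).
\]
Apply (P2) to $\theta$. The exponents of $t$ in the numerator lie between $hn$ and
$(h+1)n-1$. A vanishing factor would therefore come from the cell $(n,hm+1)$, which is not in
$\theta$. On the other hand, the first row has a cell with arm $m$ and leg $n-1$, so a factor
of $c_\theta$ vanishes. The value of $P_\theta$ thus has $\ord\le-1$. By \eqref{ord}, its
product with $\gamma_n$ has $\ord\le0$, which contradicts \eqref{iso}.
\end{proof}

\subsubsection{Wheel conditions}
Let $(q,t)$ have type $(m,n)$ with $n\ge2$. A \emph{wheel} is a sequence $(u_1,\dots,u_n)$ with
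$u_{i+1}=tq^{e_i}u_i$, where the indices are taken modulo $n$, and the $e_i$ are nonnegative
integers with sum $m$. For example, $(y,ty,\dots,t^{n-1}y)$ is a wheel. Let
$I_d(N)\subset\Lambda_N$ be the graded ideal of polynomials that vanish whenever the variables
contain $d$ disjoint wheels. For $N<dn$ it is all of $\Lambda_N$.

The points with distinct nonzero coordinates are dense in the locus of $d$ wheels. The shift
$\Theta_I$ sends a wheel to a wheel, unless $e_i=0$, $i\in I$ and $i+1\notin I$ for some $i$.
In that case $A_I=0$. So at such points
\begin{equation}\label{stable}
A_I\,(f\Theta_I)=0\qquad\text{for all }f\in I_d(N)\text{ and all }I,
\end{equation}
and $I_d(N)$ is stable under $D(X)$ and $L$.

\begin{prop}\label{wheel}
The polynomial $P_{\lambda(d,N)}$ spans the component of least degree of $I_d(N)$, and it
belongs to $\HW_N$.
\end{prop}

\begin{proof}
We may assume $N\ge dn$. Put $\lambda=\lambda(d,N)$. We first show by induction on $N$ that
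$P_\lambda\in I_d(N)$.

For $N=dn$ we have $\lambda=(dm+1)$. A wheel contributes to (P3) the factor
\[
\prod_i\frac{(tu_iX;q)_\infty}{(u_{i+1}X;q)_\infty}=\prod_i(tu_iX;q)_{e_i},
\]
a polynomial of degree at most $m$ in $X$. So the coefficient of $X^{dm+1}$ vanishes on $d$
wheels. Moreover, $(t;q)_{dm+1}\ne0$ because $n\ge2$.

For $N>dn$ write $P_\lambda=\sum_bx_1^bg_b$. It suffices to show that every $g_b$ lies in
$I_d(N-1)$. Suppose that $b$ is the largest index for which this fails. By (P1) and induction,
$b<\lambda_1$. Specialize $x_2,\dots,x_N$ to a point as in \eqref{stable}, and expand the
eigenvalue equation at $x_1=\infty$. The terms with index greater than $b$ disappear, and we
obtain
\[
(1+Xq^bt^{N-1})\,g_bD'(X)\equiv\prod_i(1+X\zeta_i(\lambda))\,g_b\pmod{I_d(N-1)}.
\]
So $g_b$ is a joint eigenvector in the quotient. By triangularity, its eigenvalues are those of
a partition with $N-1$ entries. Lemma \ref{spec}(a) gives $b=\lambda_1$, a contradiction.

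The component of least degree of $I_d(N)$ is stable under $E$ and annihilated by $L$, so it lies
in $\HW_N$. It contains no nonzero constant, and the sizes $|\lambda(d',N)|$ decrease strictly.
By Proposition \ref{hw} it is spanned by one $P_{\lambda(d',N)}$, with $d'\ge d$. The elements
of $I_d(N)$ vanish when $dn$ variables are zero. If $d'>d$, then $\lambda(d',N)$ has at least
$dn$ zero parts, and its polynomial does not vanish there. So $d'=d$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsubsection{A note on roots of unity}\label{roots}
\begin{prop}
\begin{enumerate}
\item[(a)] If $q$ is a root of unity of order $m$ and $t$ is not a root of unity, then
$\Sing_N$ and $\HW_N$ both consist of the symmetric polynomials in $x_1^m,\dots,x_N^m$.
\item[(b)] If $t$ is a root of unity and $q$ is not, then $\Sing_N=\C$. A basis of $\HW_N$ is
given by the $P_\lambda$ such that each of $0,1,\dots,\lambda_1-1$ occurs in $\lambda$ with a
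multiplicity $\sigma$ satisfying $1+t+\dots+t^\sigma=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The eigenvalues of $\phi_1$ are powers of $t$, for generic $t$ and hence for all $t$. By Lemma
\ref{top}, $q^at^{N-1}$ is one of them. In (b) this forces $a=0$. In (a) it shows that an
irreducible singular module has a cell of content $N-1$, so that it is trivial. For symmetric
$p$, singularity means $p\xi_N=p$, that is, $p$ is a polynomial in the $x_i^m$.

For $q=1$ we have $L=0$, so assume $q\ne1$. All $P_\lambda$ are regular, by (P4) in (a) and by
Lemma \ref{simple} in (b). For fixed $\theta$, the weights $\zeta_i(\theta+\varepsilon_i)$ of
the partitions $\theta+\varepsilon_i$ are distinct. By \eqref{Lj}, $\HW_N$ is therefore spanned
by the $P_\lambda$ whose coefficients $\gamma_i$ all vanish.

In (a), the only factor of \eqref{gamma} that can vanish is $1-q^{\lambda_i-\lambda_{i+1}}$,
with $\lambda_{N+1}=0$. So the condition is that $m$ divides every part. The symmetric
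polynomials in the $x_i^m$ lie in $\HW_N$ and have the same graded dimension, so the two spaces
agree. In (b), $\gamma_i$ is a unit times $1+t+\dots+t^\sigma$, where $\sigma$ is the
multiplicity of $\lambda_i-1$.
\end{proof}

Part (b) shows that the bijection fails when $t$ is a root of unity of order between $2$ and
$N$.

\subsection{Proof of Theorem \ref{JackHW}}\label{jackproof}
The polynomials $J_{\lambda(d,N)}$ are regular and translation invariant by Lemma \ref{limit}
and Proposition \ref{wheel}.

For the converse, we write Section \ref{s3}, Lemma \ref{spec} and Proposition \ref{hw}
additively. The weights become $\lambda_i+\kappa(N-i)$, a binomial $1-q^at^b$ becomes
$a+\kappa b$, and $L$ becomes $\sum_i\partial/\partial x_i$. The $E_r$ come from the Sekiguchi
operators, and on each homogeneous component the Laplace--Beltrami operator is $E_2$ plus a
constant. Commutators of $L$ with $E_2$ give the $L_j$, so the largest stable subspace of
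$\ker L$ is again $\bigcap_j\ker L_j$ and is stable under all $E_r$. The coefficient of $x_1^a$
is again a highest weight eigenvector in $N-1$ variables.

In Step 1, the two equations become $c(a-1+\kappa)=\kappa a$ and $a+(N-1)c=0$. For $a=1$ we have
$c=1$, which is impossible. So $a\geq2$, and eliminating $c$ gives $\kappa=-(a-1)/N$. Write this
number as $-m/n$ in lowest terms. Then $a'+\kappa b'=0$ exactly when $(a',b')\in\Z(m,n)$. The
rest of the argument uses only this lattice and the formulas (P1), (P2) and \eqref{gamma}, whose
Jack limits hold. It therefore applies without change. \qed

\section{Factorizations at special points}\label{s5}

Throughout this section $n\ge2$ and $k=n-1$. Let $a_1,\dots,a_p$ be positive integers such that
\begin{equation}\label{data}
\sum_{i=1}^p(a_i-1)=d-1,\qquad M:=N-\sum_{i=1}^p(a_in-1)\ge0.
\end{equation}
We form clusters of $a_in-1$ variables and leave $z=(z_1,\dots,z_M)$ free.

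\subsection{The symmetric group case}
Let $\gcd(m,n)=1$ and $\kappa=-m/n$. We write $Z^{(b)}$ for $b$ variables equal to $Z$, and we
put $\eta(j)=\prod_{\sigma=1}^k\prod_{e=1}^{jm}(ne+\sigma m)$. The two theorems below are proved
in Section \ref{s53}.

\begin{thm}\label{facJ}
Under \eqref{data},
\begin{multline*}
J_{\lambda(d,N)}\big(Z_1^{(a_1n-1)},\dots,Z_p^{(a_pn-1)},z\big)\\
=\pm\frac{\prod_i\eta(a_i-1)}{\eta(d-1)}\prod_{i<j}(Z_i-Z_j)^{k((a_i+a_j-1)m+1)}
\prod_{i,l}(z_l-Z_i)^{a_im+1}\;J_{\lambda(1,M)}(z).
\end{multline*}
\end{thm}

The case $p=1$ is the second conjecture of Bernevig and Haldane. The case $a_1=\dots=a_p=2$ is
the third, since $3m+1=3r-2$ and $2m+1=2r-1$.

For example, $m=1$, $n=2$, $d=3$ and $N=7$ give $\lambda=(6,4,0^5)$ and the constant $\pm3/5$.
The integral form of this Jack polynomial is $5760\,J_\lambda$, and the constant computed for it
in \cite{CDL1} is $-3456=-\frac35\cdot5760$.

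For the first conjecture, translation invariance lets us place the distinguished cluster at $0$.
A partition $\theta$ with $\ell$ entries is \emph{admissible} if $\theta_i-\theta_{i+k}\ge m+1$
for $1\le i\le\ell-k$.

\begin{thm}\label{first}
Let $1\le a\le d$ and $\ell=N-dn+1\ge1$. Put $\lambda=\lambda(d,N)$ and $z=(z_1,\dots,z_\ell)$.
There is an expansion
\[
(z_1\cdots z_\ell)^{am+1}J_{\lambda(1,\ell)}(z)\prod_{l=1}^\ell\prod_{j=1}^{d-a}(z_l-Z_j)^m
=\sum_\theta C_\theta(Z)J_\theta(z)
\]
over the admissible $\theta$ with $\lambda_i-(d-a)m\le\theta_i\le\lambda_i$ for all $i\le\ell$,
and
\[
J_\lambda\big(Z_1^{(n)},\dots,Z_{d-a}^{(n)},0^{(an-1)},z\big)
=\sum_\theta C_\theta(Z)J_\theta(z)
\prod_{(i,j)\in\lambda/\theta}\frac{nj-m(\ell-i)}{n(j-1)-m(\ell-i+1)}.
\]
This polynomial vanishes to order exactly $am+1$ along each hyperplane $z_l=0$.
\end{thm}

The case $a=1$ is the first conjecture. For $m=1$, $n=2$, $d=2$ and $N=5$ the formula gives
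\[
J_{(5,3)}(Z,Z,0,z_1,z_2)=z_1^2z_2^2(z_1-z_2)^2\big(z_1z_2-2Z(z_1+z_2)+3Z^2\big),
\]
in agreement with the example in \cite{CDL1}.

\subsection{The Hecke algebra case}
Let $(q,t)$ have type $(m,n)$, where $m$ and $n$ need not be coprime. Clusters are replaced by
the strings $Y_a(y)=(ty,t^2y,\dots,t^{an-1}y)$. Put
\[
R_a(y;z)=\prod_{e=0}^{am}(z-q^{-e}y),\qquad
\Delta_{a,b}(y,y')=\prod_{\sigma=1}^k\ \prod_{e=-am}^{(b-1)m}(t^\sigma y'-q^ey).
\]
Also put $v(e)=\prod_{\sigma=1}^k(t^\sigma-q^e)$ and $H(j)=\prod_{e=1}^{jm}v(e)$. No $v(e)$
vanishes. The substitution $(\sigma,e)\mapsto(n-\sigma,-m-e)$ shows that
\begin{equation}\label{sym}
v(-m-e)\doteq v(e),\qquad\Delta_{a,b}(y,y')\doteq\Delta_{b,a}(y',y).
\end{equation}

\begin{thm}\label{facM}
Under \eqref{data},
\begin{multline*}
P_{\lambda(d,N)}\big(Y_{a_1}(y_1),\dots,Y_{a_p}(y_p),z\big)\\
\doteq\frac{\prod_iH(a_i-1)}{H(d-1)}\prod_{i<j}\Delta_{a_i,a_j}(y_i,y_j)
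\prod_{i,l}R_{a_i}(y_i;z_l)\;P_{\lambda(1,M)}(z).
\end{multline*}
The sign and the exponents in the omitted factor do not depend on the point $(q,t)$.
\end{thm}

The case $a_1=d$, $a_2=\dots=a_p=1$ is the factorization of \cite{CDL1}.

\begin{proof}
\emph{The linear factors.} For $0\le c<a$, call $(t^{cn+1}y,\dots,t^{cn+k}y)$ the $c$-th block
of $Y_a(y)$. Removing one block leaves $a-1$ disjoint wheels. So the special point contains
$d-1$ wheels, with one block of our choice left over in each string.

The $c$-th block forms a wheel with $q^{-e}y$ whenever $cm\le e\le(c+1)m$, because
$t^{cn}=q^{-cm}$. By Proposition \ref{wheel}, the left side therefore vanishes on every factor
of $R_{a_i}(y_i;z_l)$.

The variable that completes the wheel may also be an entry $t^{cn+\sigma}y_j=q^{-cm}t^\sigma y_j$
of the block left over in another string. So the left side vanishes when
$t^\sigma y_j=q^{cm-e}y_i$, where $0\le c<a_j$ and $0\le e\le a_im$. These equations give all
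the factors of $\Delta_{a_i,a_j}(y_i,y_j)$. The linear factors are pairwise nonproportional, so
their product $\Pi$ divides the left side.

\smallskip\noindent\emph{The quotient.} We have $N-dn+1=M+(p-1)k$. By \eqref{deg} and
$\sum_ia_i=d+p-1$,
\begin{align*}
|\lambda(d,N)|-S(M)&=(M+(p-1)k)(dm+1)+(m+1)\Big((p-1)M+k\tbinom{p-1}2\Big)\\
&=M\sum_i(a_im+1)+k\sum_{i<j}\big((a_i+a_j-1)m+1\big)=\deg\Pi.
\end{align*}
So the quotient is homogeneous of degree $S(M)$ in $(y,z)$. It is symmetric in $z$, and it
vanishes when $z$ contains a wheel. Hence its coefficients as a polynomial in $y$ lie in
$I_1(M)$. By Proposition \ref{wheel}, the quotient equals $C\,P_{\lambda(1,M)}(z)$ for a constant
$C$.

\smallskip\noindent\emph{The constant.} For $M\geq1$, \eqref{deg} gives
$\lambda(d,N)_1=\sum_i(a_im+1)+\lambda(1,M)_1$. Comparing the coefficients of that power of
$z_1$, and using (P1), we see that $C=C(a_1,\dots,a_p)$ does not depend on $M$. Taking $M=0$
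gives $C(d)=1$. Taking $M=k$ and $z=Y_1(y_{p+1})$ gives $C(a_1,\dots,a_p,1)=C(a_1,\dots,a_p)$.
By \eqref{sym}, $C$ is symmetric in its arguments up to $\doteq$.

Now take $M=0$, $a=a_1$, $b=a_2$ and $y_1=q^{(a-1)m}y_2$. As multisets,
\[
Y_a(y_1)\cup Y_b(y_2)=Y_{a+b-1}(y_1)\cup Y_1(y_2).
\]
We compare the two resulting factorizations. For any other string $Y_c(y_j)$,
\[
\Delta_{a,c}(y_1,y_j)\Delta_{b,c}(y_2,y_j)=\Delta_{a+b-1,c}(y_1,y_j)\Delta_{1,c}(y_2,y_j).
\]
Indeed, written in terms of $y_1$, both sides involve two intervals of exponents, with lower ends
$-am$ and $-(a+b-1)m$ and upper ends $(c-1)m$ and $(c-a)m$. After cancelling these factors we are
left with
\[
C(a,b,a_3,\dots)\prod_{e=-m}^{(a+b-2)m}v(e)=C(a+b-1,1,a_3,\dots)\prod_{e=-bm}^{(a-1)m}v(e).
\]
By \eqref{sym}, $\prod_{e=-bm}^{-m-1}v(e)\doteq H(b-1)$. Hence
\[
C(a,b,a_3,\dots)\doteq\frac{H(a-1)H(b-1)}{H(a+b-2)}\,C(a+b-1,a_3,\dots),
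\]
and induction on $p$ finishes the proof.
\end{proof}

\subsection{Proofs for the symmetric group}\label{s53}

\begin{proof}[Proof of Theorem \ref{facJ}]
In Theorem \ref{facM} put $q=\exp\delta$ and $t=\exp(-m\delta/n)$, and let $\delta\to0$. The
polynomials converge by Lemma \ref{limit}. Moreover, $H(j)\sim(-\delta/n)^{kjm}\eta(j)$, and the
powers of $\delta/n$ cancel by \eqref{data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
First let $\kappa$ be generic. Put
\[
G(z)=J_\lambda(z)\prod_{l,j}(1-Z_j/z_l)^m,
\]
and let $\widetilde G(z)$ be the image of the symmetric function $J_\lambda$ under
$p_r\mapsto p_r(z)-(m/\kappa)p_r(Z)$. Both are regular at $\kappa_0=-m/n$, by Lemma \ref{limit}.
There they become the left sides of the first and second formulas of the theorem, by (P1) and
\eqref{deg}.

Let $B=\prod_{l,j}(1-Z_jx_l)^m$, and let $\beta_\theta$ be the coefficient of $J_\lambda$ in
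$BJ_\theta$. By the Pieri rule, $\beta_\theta=0$ unless
$\lambda_i-(d-a)m\le\theta_i\le\lambda_i$ for all $i$. The substitution defining $\widetilde G$ is
the adjoint of multiplication by $B$ for the Jack scalar product $\langle\,,\rangle$.
Multiplication by $\prod(1-Z_j/z_l)^m$ is its adjoint for the torus scalar product
$\langle\,,\rangle'$ in $\ell$ variables. So the coefficients of $J_\theta$ in $\widetilde G$ and
in $G$ are, respectively,
\[
\beta_\theta\frac{\langle J_\lambda,J_\lambda\rangle}{\langle J_\theta,J_\theta\rangle}
\qquad\text{and}\qquad
\beta_\theta\frac{\langle J_\lambda,J_\lambda\rangle'}{\langle J_\theta,J_\theta\rangle'}.
\]
By \cite[VI (10.37)]{Mac}, the quotient
$\langle J_\theta,J_\theta\rangle'/\langle J_\theta,J_\theta\rangle$ is a constant independent of
$\theta$ times $\prod_{(i,j)\in\theta}\frac{j-1+\kappa(\ell-i+1)}{j+\kappa(\ell-i)}$. Hence the
first coefficient equals the second times
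\[
\Omega_\theta=\prod_{(i,j)\in\lambda/\theta}\frac{j+\kappa(\ell-i)}{j-1+\kappa(\ell-i+1)}.
\]
For $\theta$ in the stated range and $(i,j)\in\lambda/\theta$, \eqref{deg} gives
\[
j-1\ge\lambda_i-(d-1)m\ge\frac{(m+1)(\ell-i+1)}k>\frac{m(\ell-i+1)}n.
\]
So $\Omega_\theta$ is regular and positive at $\kappa_0$.

It remains to specialize $\kappa$. By \cite{FJMM}, the admissible $P_\theta$ form a basis of
$I_1(\ell)$ over $\C(u)$, where $q=u^{-n}$ and $t=u^m$. Consider the polynomials
$P_\lambda(z)\prod(1-Z_j/z_l)^m$ and
\[
P_\lambda\big(Z_1,tZ_1,\dots,t^kZ_1,\ \dots,\ Z_{d-a},tZ_{d-a},\dots,t^kZ_{d-a},\
0^{(an-1)},z\big).
\]
By Proposition \ref{wheel}, both vanish when $z$ contains a wheel. So both are combinations of
admissible $P_\theta$. By unitriangularity and Lemma \ref{limit}, their coefficients are regular
at $u=1$. Thus at $\kappa_0$ both $G$ and $\widetilde G$ are combinations of admissible
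$J_\theta$.

An admissible $\theta$ has simple spectrum at $\kappa_0$. Indeed, an arrow
$\zeta_i(\theta)\to\zeta_l(\theta)$ with $l\ge i$ would give $l-i=sn-1\ge sk$ and
$\theta_i-\theta_l\le sm$ for some $s\ge1$, contrary to admissibility. So the weights can be
arranged in a chain in only one way. By Lemma \ref{simple} in its additive form, the coefficient
of $J_\theta$ is a linear functional regular at $\kappa_0$. The relation between the two
coefficients therefore persists at $\kappa_0$, and both formulas follow.

Every $\theta$ that occurs has $\theta_\ell\ge am+1$, so the result is divisible by
$(z_1\cdots z_\ell)^{am+1}$. Its part of highest degree in $Z$ is a nonzero multiple of
\[
(Z_1\cdots Z_{d-a})^{m\ell}(z_1\cdots z_\ell)^{am+1}J_{\lambda(1,\ell)}(z).
\]
Since the last part of $\lambda(1,\ell)$ is zero, this is not divisible by $z_l^{am+2}$.
\end{proof}

\section{Conclusion and perspective}\label{s6}

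Away from roots of unity, the nonconstant singular modules and highest weight eigenfunctions are
both indexed by the number $d$ of wheels, and the projection of \cite{CDL2} matches them. The
same number governs the clustering: $P_{\lambda(d,N)}$ is the symmetric polynomial of least
degree that vanishes on $d$ wheels, and Theorem \ref{facM} follows from this by counting degrees.

Two questions are not settled here. We have no classification when $q$ and $t$ are both roots of
unity. The lattice of relations then has rank two, and our arguments on spectra fail. Also,
Theorem \ref{first} reaches a general position of the distinguished cluster through translation
invariance, and we have not found its Macdonald analogue.

\end{document}
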